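\documentclass[11pt]{amsart}
\usepackage{amssymb, paralist}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\newenvironment{enumeratea}
{\begin{enumerate}[\upshape (a)]}
{\end{enumerate}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand\rH{\operatorname{H}}
\newcommand\HH{\operatorname{HH}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\mathrm{id}}
\newcommand\GL{\mathrm{GL}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}

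\begin{document}

\title{Lifting semisimple Hopf algebras from positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Over a field of characteristic $0$, a finite-dimensional semisimple Hopf algebra is a very rigid object. By the theorems of Larson and Radford \cite{LR1, LR2} it is also cosemisimple, and its antipode $S$ is an involution. By a theorem of \c{S}tefan \cite{Stefan} it has no deformations, so that over an algebraically closed field there are finitely many in each dimension. The last two properties persist in characteristic $p>0$ for Hopf algebras that are \emph{both} semisimple and cosemisimple. Indeed, Etingof and Gelaki \cite{EG} proved that these lift uniquely to the Witt vectors.

When $p>0$, however, semisimplicity does not imply cosemisimplicity, as the algebra of functions on a $p$-group shows. For Hopf algebras that are only semisimple, three questions remain open. Do they lift to characteristic $0$? Is $S^{2}=\id$, as predicted by Kaplansky's fifth conjecture \cite{Kaplansky}? Are there finitely many in each dimension? The answers are known to be positive when $p$ is very large compared to the dimension \cite{Sommerhauser, EG}. They are also positive in cases where there is a classification: for commutative Hopf algebras, for cocommutative ones \cite{Nagata}, and for irreducible ones \cite{Masuoka}. The arguments of \cite{Stefan, EG} rest on the vanishing of the bialgebra cohomology of \cite{GS}, and without cosemisimplicity this vanishing is false (Example~\ref{ex:nonrigid}). The lifting theorem for fusion categories \cite[Theorem~9.3]{ENO} does not apply either, because the global dimension is zero.

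In this paper we work out the deformation theory of a semisimple Hopf algebra $H$ with $S^{4}=\id$, in any characteristic and with no assumption of cosemisimplicity. The condition on $S$ holds whenever $H^{*}$ is unimodular \cite{Radford-order}, and according to Kaplansky's conjecture it always holds.

The principal result is Theorem~\ref{thm:main}. It says that every obstruction to lifting $H$ is already an obstruction to lifting the underlying coalgebra, and that it disappears if one allows an associator. We draw two conclusions. First, all three questions have a positive answer for \emph{coquasitriangular} semisimple Hopf algebras, with no hypothesis on the antipode or on $p$ (Corollary~\ref{cor:cqt}). Second, if $H$ is semisimple and $S^{4}=\id$, then its tensor category of representations always lifts modulo $p^{2}$, and $H$ itself lifts modulo $p^{2}$ exactly when its coalgebra does (Corollary~\ref{cor:W2}).

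We do not settle the three questions for arbitrary semisimple Hopf algebras, even under the assumption $S^{4}=\id$. Remark~\ref{rmk:limits} explains where the argument stops.

What replaces the vanishing theorem is Theorem~\ref{thm:stable}, a statement about the cohomology of the algebra $H^{*}$ in the spirit of the stable element theorem of Cartan and Eilenberg \cite[Chapter~XII]{CE}. It identifies the Davydov--Yetter cohomology of $\Rep H$ \cite{Davydov, Yetter} with the equalizer of the two natural maps from $\Ext^{*}_{H^{*}}(k,k)$ to the Hochschild cohomology of $H^{*}$. The proof is by averaging against the integral, as in \cite{Stefan, ENO}. The closest earlier result that we know is due to Bichon \cite{Bichon}, who embedded the Gerstenhaber--Schack cohomology of a cosemisimple Hopf algebra of Kac type in its Hochschild cohomology. The injectivity in Theorem~\ref{thm:stable} should be regarded as a form of his result. Measuring the failure of coassociativity by an associator, and removing it by a twist, is Drinfeld's method \cite{Drinfeld-quasi}.

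Section~\ref{sec:stable} deals with cohomology. Section~\ref{sec:liftings} contains the theorem on liftings and its corollaries. Appendix~\ref{sec:orbits} recalls the standard passage from infinitesimal rigidity to finiteness.

\section{Stable cohomology classes}\label{sec:stable}

In this section $k$ is a field and $H$ is a finite-dimensional Hopf algebra over $k$, with coproduct $\Delta$, counit $\eps$ and antipode $S$. We set $A=H^{*}$. We use Sweedler's notation $\Delta(h)=h_{1}\otimes h_{2}$, and write $\Delta^{n}\colon H\to H^{\otimes n}$ for the iterated coproduct, with $\Delta^{0}=\eps$ and $\Delta^{1}=\id$. General facts on Hopf algebras can be found in \cite{Montgomery}.

\subsection{Three complexes}

The \emph{cobar complex} $C$ has terms $C^{n}=H^{\otimes n}$ and differential $d=\sum_{i=0}^{n+1}(-1)^{i}\partial_{i}$. Here $\partial_{0}x=1\otimes x$ and $\partial_{n+1}x=x\otimes 1$, while for $1\le i\le n$ the map $\partial_{i}$ applies $\Delta$ to the $i$-th factor. Its cohomology is $\Ext^{*}_{A}(k,k)$.

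The \emph{Cartier complex} $D$ has terms $D^{n}=\Hom_{k}(H,H^{\otimes n})$ and differential
   \[
   (\delta f)(h)=h_{1}\otimes f(h_{2})+\sum_{i=1}^{n}(-1)^{i}\partial_{i}f(h)
   +(-1)^{n+1}f(h_{1})\otimes h_{2}.
   \]
It depends only on the coalgebra $H$. By transposition it is the Hochschild complex of the algebra $A$, so its cohomology is $\HH^{*}(A)$.

Define $\ell,\rho\colon C\to D$ by
   \[
   \ell(x)(h)=x\,\Delta^{n}(h),\qquad \rho(x)(h)=\Delta^{n}(h)\,x
   \qquad (x\in C^{n}).
   \]
Comparing the two differentials term by term, one sees that these are maps of complexes. They induce the two embeddings of the cohomology of $A$ in its Hochschild cohomology that go back to \cite{GK}. Set $c=\ell-\rho$, and let $I\subseteq C$ be the kernel of $c$. Thus $I^{n}$ is the centralizer of $\Delta^{n}(H)$ in $H^{\otimes n}$, and $I$ is the Davydov--Yetter complex of the tensor category $\Rep H$.

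\begin{definition}
A class in $\rH^{n}(C)=\Ext^{n}_{A}(k,k)$ is \emph{stable} if it is represented by a cocycle in $I^{n}$. We denote by $T^{n}(H)$ the quotient of $\rH^{n}(C)$ by the subspace of stable classes.
\end{definition}

\subsection{Averaging}

From now on $H$ is semisimple. By Maschke's theorem there is a unique $\Lambda\in H$ such that $\eps(\Lambda)=1$ and $h\Lambda=\Lambda h=\eps(h)\Lambda$ for all $h\in H$. We have $\Lambda_{1}S(\Lambda_{2})=1$, and
   \begin{equation}\label{eq:separable}
   h\Lambda_{1}\otimes S(\Lambda_{2})
   =h_{1}\Lambda_{1}\otimes S(h_{2}\Lambda_{2})h_{3}
   =\Lambda_{1}\otimes S(\Lambda_{2})h.
   \end{equation}
Hence $H$ is a separable algebra.

The hypothesis on the antipode enters only through the next lemma, which is a version of Larson's orthogonality relations \cite{Larson}.

\begin{lemma}\label{lem:integral}
If $S^{4}=\id$, then $\Lambda_{1}S(\Lambda_{3})\otimes\Lambda_{2}=1\otimes\Lambda$.
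\end{lemma}

\begin{proof}
We may take $k$ algebraically closed. Let $X$ and $Y$ be simple $H$-modules. For $\phi\in\Hom_{k}(X,Y)$ set
   \[
   e(\phi)=\Lambda_{1}\,\phi\, S(\Lambda_{2}),\qquad
   e'(\phi)=\Lambda_{2}\,\phi\, S^{-1}(\Lambda_{1}).
   \]
Both maps are $H$-linear, by \eqref{eq:separable} applied to $H$ and to $H^{\mathrm{cop}}$, whose antipode is $S^{-1}$. We claim that $e=e'$. If $X$ and $Y$ are not isomorphic, both are zero.

Suppose that $X=Y$. By Schur's lemma there is a unique $u\in\End_{k}(X)$ with $e(\phi)=\tr(u\phi)\,\id_{X}$ for all $\phi$. Taking $\phi=\id_{X}$ gives $\tr u=1$. Since $\Lambda h=\eps(h)\Lambda$, we have $e\bigl(h_{1}\phi S(h_{2})\bigr)=\eps(h)e(\phi)$, and therefore $S(h_{2})uh_{1}=\eps(h)u$. It follows that
   \[
   uh=S^{2}(h_{3})S(h_{2})\,u\,h_{1}=S^{2}(h)u.
   \]
So the kernel of $u$ is a proper submodule of $X$, and $u$ is invertible. In the same way $e'(\phi)=\tr(u'\phi)\,\id_{X}$, where $\tr u'=1$ and $u'h=S^{-2}(h)u'$. Because $S^{2}=S^{-2}$, the operator $u^{-1}u'$ commutes with $H$, so it is a scalar. Comparing traces we get $u=u'$, which proves the claim.

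As $H$ is the product of the algebras $\End_{k}(X)$, an element $\sum a\otimes b$ of $H\otimes H$ is determined by the operators $\phi\mapsto\sum a\phi b$ on the spaces $\Hom_{k}(X,Y)$. Thus $\Lambda_{1}\otimes S(\Lambda_{2})=\Lambda_{2}\otimes S^{-1}(\Lambda_{1})$. Applying $\Delta$ to the first factor gives
   \[
   \Lambda_{1}\otimes\Lambda_{2}\otimes S(\Lambda_{3})
   =\Lambda_{2}\otimes\Lambda_{3}\otimes S^{-1}(\Lambda_{1}).
   \]
Now multiply the first factor by the third, and use $h_{2}S^{-1}(h_{1})=\eps(h)$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $H$ be semisimple with $S^{4}=\id$. For $x\in C^{n}$ set
   \[
   E(x)=\Delta^{n}(\Lambda_{1})\,x\,\Delta^{n}(S\Lambda_{2}),
   \]
and let $N=\ker E$.
\begin{enumeratea}
\item The map $E$ is a map of complexes, and is a projection of $C$ onto $I$. Hence $C=I\oplus N$, the map $\rH^{n}(I)\to\rH^{n}(C)$ is injective, and $T^{n}(H)=\rH^{n}(N)$.
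\item The restriction $c\colon N\to D$ is a split injection of complexes.
\item A class $\xi\in\Ext^{n}_{A}(k,k)$ is stable if and only if $\ell(\xi)=\rho(\xi)$ in $\HH^{n}(A)$.
\end{enumeratea}
\end{theorem}

\begin{proof}
For $f\in D^{n}$ put $F(h)=f(h_{1})\Delta^{n}(Sh_{2})$, and define $\pi(f)=F(\Lambda)\in C^{n}$. Let us check that $\pi\delta=d\pi$, by applying $\pi$ to each term of $\delta f$. For $1\le i\le n$ the map $\partial_{i}$ is an algebra homomorphism with $\partial_{i}\Delta^{n}=\Delta^{n+1}$, so the $i$-th term gives $\partial_{i}\pi(f)$. The last term gives
   \[
   f(\Lambda_{1})\Delta^{n}(S\Lambda_{4})\otimes\Lambda_{2}S(\Lambda_{3})
   =\pi(f)\otimes 1.
   \]
The first term gives
   \[
   \Lambda_{1}S(\Lambda_{4})\otimes f(\Lambda_{2})\Delta^{n}(S\Lambda_{3})
   =(\id\otimes F)\bigl(\Lambda_{1}S(\Lambda_{3})\otimes\Lambda_{2}\bigr),
   \]
which is $1\otimes\pi(f)$ by Lemma~\ref{lem:integral}. So $\pi\colon D\to C$ is a map of complexes.

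From the definitions, $\pi\ell=\id$ and $\pi\rho=E$. In particular $E$ is a map of complexes. Its image lies in $I$ by \eqref{eq:separable}, and it is the identity on $I$ because $\Lambda_{1}S(\Lambda_{2})=1$. This proves (a).

We have $\pi c=\id-E$, which takes values in $N$ and is the identity there. So $(\id-E)\pi$ is a left inverse of $c\colon N\to D$, proving (b). Since $c$ vanishes on $I$, part (c) follows from (a) and (b).
\end{proof}

\begin{example}\label{ex:nonrigid}
The groups $T^{n}(H)$ need not vanish. Let $k$ have characteristic $p>2$, let $G=\mu_{p}\rtimes\ZZ/2$ with the generator $s$ of $\ZZ/2$ acting by inversion, and let $H=\mathcal{O}(G)^{*}$. Then $H$ is semisimple and cocommutative, so $S^{2}=\id$. The local ring of $G$ at the identity is the group algebra of $\ZZ/p$, so $\rH^{2}(C)=\rH^{2}(\ZZ/p,k)$ has dimension $1$. Conjugation by the grouplike element $s$ acts on this line by $-1$, and acts trivially on $I$. Hence $T^{2}(H)\simeq k$. By Theorem~\ref{thm:main} below, $H$ has a nontrivial first order deformation.
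\end{example}

\subsection{Coquasitriangular Hopf algebras}

Recall that $H$ is \emph{coquasitriangular} when $A$ admits a universal $R$-matrix, that is, when the tensor category of $A$-modules admits a braiding. Semisimple examples that are neither cosemisimple nor commutative are easy to find. Take a cosemisimple quasitriangular Hopf algebra $B$ that is not cocommutative, and a finite group $\Gamma$ of order divisible by $p$ acting on $B$ and fixing the $R$-matrix; then let $A=B\rtimes k\Gamma$.

We shall use the following facts about a finite-dimensional quasitriangular Hopf algebra $(A,R)$, with $R=\sum a_{i}\otimes b_{i}$ and Drinfeld element $u=\sum S(b_{i})a_{i}$.

\begin{enumeratea}
\item The automorphism $S^{4}$ of $A$ is conjugation by $uS(u)^{-1}$ \cite{Drinfeld-almost}.
\item If $A$ and $A^{*}$ are unimodular, then $uS(u)^{-1}=1$. This is a case of the formula expressing $uS(u)^{-1}$ through the distinguished grouplike elements of $A$ and $A^{*}$ \cite{Radford-antipode}.
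\item The smallest subspaces $L,M\subseteq A$ with $R\in L\otimes M$ are Hopf subalgebras, and $M$ is isomorphic to $L^{*}$ up to reversing the product or the coproduct. The Hopf subalgebra that they generate is a quotient of the Drinfeld double of $L$. This double is semisimple when $L$ and $L^{*}$ are semisimple \cite{Radford-minimal}.
\end{enumeratea}

\begin{proposition}\label{prop:cqt}
If $H$ is semisimple and coquasitriangular, then $S^{4}=\id$ and $T^{n}(H)=0$ for all $n$.
\end{proposition}

\begin{proof}
The coalgebra $A$ is cosemisimple, hence so are its subcoalgebras. By fact (c), both $L$ and $L^{*}$ are semisimple, and the Hopf subalgebra $A'$ generated by $L$ and $M$ is semisimple and cosemisimple. In particular $A'$ and its dual are unimodular. Now $(A',R)$ is quasitriangular, with the same Drinfeld element as $(A,R)$. So $uS(u)^{-1}=1$ by (b), and $S^{4}=\id$ by (a).

By Theorem~\ref{thm:stable}(c), it remains to show that $\ell$ and $\rho$ agree in cohomology. Let $P_{n}=A^{\otimes(n+1)}$ be the bar resolution of the left $A$-module $k$, and let $Q_{n}=A^{\otimes(n+2)}$ be the bar resolution of the bimodule $A$. We view a cocycle $x\in C^{n}$ as an $A$-linear map $P_{n}\to k$. The complexes $P\otimes A$ and $A\otimes P$ are bimodule resolutions of $A$, where the left action is diagonal and the right action is on the factor $A$. The formulas
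   \begin{align*}
   \alpha(a^{0}\otimes\dots\otimes a^{n+1})
      &=(a^{0}_{1}\otimes\dots\otimes a^{n}_{1})\otimes
        a^{0}_{2}\cdots a^{n}_{2}\,a^{n+1},\\
   \beta(a^{0}\otimes\dots\otimes a^{n+1})
      &=a^{0}_{1}\cdots a^{n}_{1}\,a^{n+1}\otimes
        (a^{0}_{2}\otimes\dots\otimes a^{n}_{2})
   \end{align*}
define maps of resolutions $\alpha\colon Q\to P\otimes A$ and $\beta\colon Q\to A\otimes P$ over $\id_{A}$. The Hochschild cocycles $(x\otimes\id)\alpha$ and $(\id\otimes x)\beta$ are the transposes of $\ell(x)$ and $\rho(x)$.

Let $\sigma\colon P\otimes A\to A\otimes P$ be the braiding. It is natural in both variables, and the braiding $k\otimes A\to A\otimes k$ is the identity of $A$. Therefore $\sigma$ is a map of bimodule resolutions over $\id_{A}$, and $(\id\otimes x)\sigma=x\otimes\id$. Since $Q$ is projective, $\sigma\alpha$ and $\beta$ are homotopic. Hence $\ell(x)-\rho(x)$ is a coboundary.
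\end{proof}

\section{Liftings}\label{sec:liftings}

Let $R$ be a complete noetherian local ring with residue field $k$. A \emph{deformation} of $H$ over $R$ is a Hopf algebra $H_{R}$ over $R$, free as a module, with an isomorphism $H_{R}\otimes_{R}k\simeq H$. A surjection $R'\to R$ of artinian local rings with residue field $k$ is a \emph{small extension} if its kernel is generated by a nonzero element $t$ killed by the maximal ideal. A \emph{lifting} of $H_{R}$ to $R'$, as an algebra, a coalgebra or a Hopf algebra, is always required to be free over $R'$. Isomorphisms of liftings are required to reduce to the identity of $H_{R}$.

Following \cite{Drinfeld-quasi}, a \emph{quasi-bialgebra} is an algebra $H'$ together with algebra homomorphisms $\Delta'$ and $\eps'$ satisfying the counit axiom, and an invertible element $\Phi\in H'^{\otimes 3}$, such that $(\id\otimes\eps'\otimes\id)\Phi=1$ and
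   \begin{gather*}
   (\id\otimes\Delta')\Delta'(h)
      =\Phi\cdot(\Delta'\otimes\id)\Delta'(h)\cdot\Phi^{-1},\\
   \partial_{3}\Phi\cdot\partial_{1}\Phi
      =\partial_{0}\Phi\cdot\partial_{2}\Phi\cdot\partial_{4}\Phi.
   \end{gather*}
In a lifting of $H_{R}$ as a quasi-bialgebra we ask that $\Phi$ reduce to $1$.

\begin{theorem}\label{thm:main}
Let $H$ be a semisimple Hopf algebra over $k$ with $S^{4}=\id$. Let $R'\to R$ be a small extension and $H_{R}$ a deformation of $H$ over $R$.
\begin{enumeratea}
\item There is a lifting of $H_{R}$ to $R'$ as a quasi-bialgebra.
\item There is a class $o\in T^{3}(H)$ such that the following are equivalent: $o=0$; $H_{R}$ lifts to $R'$ as a Hopf algebra; $H_{R}$ lifts to $R'$ as a coalgebra.
\item Suppose that $H'$ is a lifting of $H_{R}$ as a Hopf algebra. Then every such lifting is isomorphic to a twist of $H'$ by an element $1+tr$, where $r\in C^{2}$ is a cocycle. This gives a bijection between $T^{2}(H)$ and the set of isomorphism classes of liftings. Two liftings are isomorphic as liftings of the Hopf algebra if and only if they are isomorphic as liftings of the coalgebra.
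\end{enumeratea}
\end{theorem}

In the corollaries $k$ is a perfect field of characteristic $p>0$, the ring of Witt vectors of $k$ is denoted by $W$, and $W_{n}=W/p^{n}W$.

\begin{corollary}\label{cor:lift}
Let $H$ be semisimple with $S^{4}=\id$. Assume that $T^{3}(H)=0$, or that for every $n$ each deformation of the algebra $H^{*}$ over $W_{n}$ lifts to $W_{n+1}$. Then $H$ has a deformation over $W$, and $S^{2}=\id$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(b) gives a compatible system of deformations over the rings $W_{n}$. Let $H_{W}$ be its limit. This is a separable $W$-algebra, because its closed fiber is separable. So $H_{W}[1/p]$ is a semisimple Hopf algebra over a field of characteristic $0$, and its antipode is an involution by \cite{LR1, LR2}. The same then holds for $H_{W}$ and for $H$.
\end{proof}

\begin{corollary}\label{cor:cqt}
Every semisimple coquasitriangular Hopf algebra over $k$ has a deformation over $W$, unique up to isomorphism, and satisfies $S^{2}=\id$. If $k$ is algebraically closed, there are finitely many isomorphism classes of such Hopf algebras in each dimension.
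\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cqt} we have $S^{4}=\id$ and $T^{2}(H)=T^{3}(H)=0$. Corollary~\ref{cor:lift} gives the deformation and the equality $S^{2}=\id$. By Theorem~\ref{thm:main}(c), an isomorphism modulo $p^{n}$ between two deformations over $W$ lifts to an isomorphism modulo $p^{n+1}$, which gives uniqueness. The same statement shows that every deformation over $k[t]/(t^{2})$ is trivial, so finiteness follows from Proposition~\ref{prop:orbits}.
\end{proof}

\begin{corollary}\label{cor:W2}
Let $H$ be semisimple with $S^{4}=\id$.
\begin{enumeratea}
\item There is a rigid $W_{2}$-linear monoidal category, whose modules of morphisms are free over $W_{2}$, and whose reduction modulo $p$ is equivalent to $\Rep H$.
\item The Hopf algebra $H$ lifts to $W_{2}$ if and only if the algebra $H^{*}$ does.
\end{enumeratea}
\end{corollary}

\begin{proof}
Part (b) is a case of Theorem~\ref{thm:main}(b). For part (a), let $H'$ be a lifting of $H$ to $W_{2}$ as a quasi-bialgebra. Consider the monoidal category of $H'$-modules that are free of finite rank over $W_{2}$. The groups $\Ext^{2}_{H}$ and $\Ext^{1}_{H}$ vanish, so every $H$-module lifts, and so does every homomorphism between the reductions of two lifted modules. It follows that the modules of morphisms are free, and that the reduction of this category is $\Rep H$.

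Given an object $X'$ with reduction $X$, choose a lifting $Y'$ of the dual $X^{*}$, and lift the evaluation and the coevaluation. The two composites in the duality axioms reduce to identities, so they are automorphisms of $X'$ and $Y'$. After modifying the coevaluation by the inverse of the first, that composite becomes the identity. The second is then an invertible idempotent, so it is also the identity. Duals on the other side are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $H$ is separable, its Hochschild cohomology with coefficients in any bimodule vanishes in positive degrees. We use this in the following standard form. The algebra $H_{R}$ has a lifting $H'$ to $R'$, unique up to isomorphism. If $B'$ is an $R'$-algebra that is free as a module, then every homomorphism $H_{R}\to B'\otimes_{R'}R$ lifts to a homomorphism $H'\to B'$, and any two lifts are conjugate by an element $1+tb$ with $b\in B'\otimes_{R'}k$.

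We fix the algebra $H'$. The counit of $H_{R}$ has a unique lift $\eps'\colon H'\to R'$, because $R'$ is commutative.

\smallskip
{\sc The associator.\enspace} Lift the coproduct to an algebra homomorphism $\Delta'\colon H'\to H'\otimes H'$. The maps $(\eps'\otimes\id)\Delta'$ and $(\id\otimes\eps')\Delta'$ are the conjugations by elements $1+ta$ and $1+tb$. After conjugating $\Delta'$ by $1-t(1\otimes a+b\otimes 1)$, we may assume that the counit axiom holds.

Define $\omega\in D^{3}$ by
   \begin{equation}\label{eq:defect}
   (\id\otimes\Delta')\Delta'-(\Delta'\otimes\id)\Delta'=t\omega.
   \end{equation}
The five maps $H'\to H'^{\otimes 4}$ obtained by iterating $\Delta'$ form a pentagon, and the difference along each edge is computed by \eqref{eq:defect}. Summing around the pentagon gives $\delta\omega=0$. Furthermore, replacing $\Delta'$ by $\Delta'+tf$, for any $f\in D^{2}$, replaces $\omega$ by $\omega+\delta f$.

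The two terms on the left of \eqref{eq:defect} are algebra homomorphisms with the same reduction. So the first is the conjugate of the second by some $\Phi=1+t\phi$, with $\phi\in C^{3}$; in other words, $\omega=c(\phi)$. Subtracting $E(\phi)\in I^{3}$, we may assume that $\phi\in N^{3}$. Then $d\phi\in N^{4}$ and $c(d\phi)=\delta\omega=0$, so
   \[
   d\phi=0
   \]
by Theorem~\ref{thm:stable}(b). As $t^{2}=0$, this is the pentagon identity for $\Phi$.

Set $\psi=(\id\otimes\eps\otimes\id)\phi$. Applying $\id\otimes\eps'\otimes\id$ to \eqref{eq:defect} gives $c(\psi)=0$, so $\psi=E(\psi)$. On the other hand $E$ commutes with $\id\otimes\eps\otimes\id$, so $E(\psi)=0$. Thus $\psi=0$, and $(H',\Delta',\eps',\Phi)$ is a quasi-bialgebra. This proves (a).

\smallskip
{\sc The obstruction.\enspace} Let $o$ be the class of $\phi$ in $\rH^{3}(N)=T^{3}(H)$. A lifting as a Hopf algebra is in particular a lifting as a coalgebra.

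Suppose that the coalgebra lifts. Identifying the underlying module of the lifting with $H'$, we obtain a coassociative map of the form $\Delta'+tf$. Then $c(\phi)=\omega=-\delta f$, and $o=0$ by Theorem~\ref{thm:stable}(b).

Suppose that $o=0$, say $\phi=dr$ with $r\in N^{2}$. The conjugate $\Delta''=\Delta'-t\,c(r)$ of $\Delta'$ by $1-tr$ is an algebra homomorphism. It is coassociative, because $\omega-\delta c(r)=c(\phi-dr)=0$.

Any coassociative algebra homomorphism $\Delta''$ lifting the coproduct makes $H'$ into a Hopf algebra, as follows. By the uniqueness of $\eps'$ we have $(\eps'\otimes\eps')\Delta''=\eps'$. Coassociativity then shows that $(\eps'\otimes\id)\Delta''$ and $(\id\otimes\eps')\Delta''$ are idempotent. They are also bijective, so they are the identity, and $H'$ is a bialgebra. Finally, the identity of $H'$ is invertible for convolution modulo the nilpotent ideal $(t)$, so it is invertible, and there is an antipode. This proves (b).

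\smallskip
{\sc The set of liftings.\enspace} Now assume that $\Delta'$ is coassociative. Up to isomorphism, any other lifting has underlying algebra $H'$, and its coproduct is the conjugate
   \[
   \Delta'_{r}=\Delta'+t\,c(r)
   \]
of $\Delta'$ by some $1+tr$. This coproduct determines $r$ modulo $I^{2}$, so there is a unique choice of $r$ in $N^{2}$. The map $\Delta'_{r}$ is coassociative if and only if $c(dr)=0$, that is, if and only if $dr=0$.

Let $r,r'\in N^{2}$ be cocycles. A linear automorphism $\id+tg$ of $H'$, with $g\in D^{1}$, carries $\Delta'_{r}$ to $\Delta'_{r}+t\,\delta g$. So $\Delta'_{r}$ and $\Delta'_{r'}$ define isomorphic liftings of the coalgebra if and only if $c(r'-r)$ is a coboundary in $D$. By Theorem~\ref{thm:stable}(b), this holds if and only if $r'-r=da$ for some $a\in N^{1}$. In that case we can take $g=c(a)$. Then $\id+tg$ is conjugation by $1+ta$, and hence is an isomorphism of Hopf algebras. This proves (c).
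\end{proof}

\begin{remark}\label{rmk:limits}
Twisting does not change the tensor category of representations. So Theorem~\ref{thm:main}(c) implies that in any family of semisimple Hopf algebras with $S^{4}=\id$ this category is constant to first order. In characteristic $p$ this does not imply that it is constant, since any family pulled back along the Frobenius morphism has the same property. This is why we obtain finiteness only when $T^{2}(H)=0$. Likewise, the construction in Theorem~\ref{thm:main}(a) cannot be iterated when $o\neq 0$, because its input is a Hopf algebra and its output is only a quasi-bialgebra. We do not know whether the class $o$ for the extension $W_{2}\to k$ can be nonzero.
\end{remark}

\appendix
\section{Open orbits}\label{sec:orbits}

The argument below is the one used in \cite{Stefan}. We include it to make clear that it requires no assumption on the characteristic or on automorphism group schemes.

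\begin{proposition}\label{prop:orbits}
Let $k$ be an algebraically closed field and $n$ a positive integer. Up to isomorphism, there are finitely many Hopf algebras of dimension $n$ over $k$ all of whose deformations over $k[t]/(t^{2})$ are trivial.
\end{proposition}

\begin{proof}
The Hopf algebra structures on $k^{n}$ form an affine scheme $X$ of finite type over $k$. The group $\GL_{n}$ acts on $X$, and its orbits are the isomorphism classes. Let $x\in X(k)$ be a point with no nontrivial first order deformation, and let $O$ be its orbit, a smooth locally closed subscheme of $X$. The hypothesis says that the differential $\mathfrak{gl}_{n}\to T_{x}X$ of the orbit map is surjective. Since $\GL_{n}$ is reduced, the orbit map factors through $O$. Therefore
   \[
   \dim O\le\dim_{x}X\le\dim T_{x}X\le\dim T_{x}O=\dim O.
   \]
So $X$ is smooth at $x$, and $O$ contains a neighborhood of $x$. By homogeneity $O$ is open. Distinct open orbits are disjoint, so their number is at most the number of irreducible components of $X$.
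\end{proof}

\end{document}
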